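\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\qed}{$\blacksquare$}
\newcommand{\dia}{$\diamond$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rn}{\R^n}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1:}}

\title[Varying the Spectrum, and Real Isotopy Types]{Varying the Spectrum, and the Growth of Real Isotopy Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

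\begin{document}

\begin{abstract}
We count the topological types of real zero sets of $n$-variate exponential sums with $t=n+k$ terms, when the exponents vary along with the coefficients. For all $n$ and $k$ above an absolute constant, we construct $\binom{n+k}{n}^{\Omega(nk)}$ smooth zero sets with pairwise distinct integral homology. This gives $2^{\Omega(t^3)}$ isotopy types, where the previous lower bound was $2^{\Omega(t)}$. We then prove that the exponent $3$ is correct for patchworked hypersurfaces and for polynomials of singly exponential degree. For arbitrary real exponents, we show that there are only $2^{t^{3+o(1)}}$ homotopy types among sums whose margin from the discriminant is at least $\exp(-\exp(t^{o(1)}))$.
\end{abstract}

\maketitle

\section{Introduction}
How many shapes can a real hypersurface take? For plane curves of degree $d$ this is the counting form of Hilbert's 16th Problem, and Orevkov and Kharlamov showed that the answer is $2^{\Theta(d^2)}$ \cite{OK}. Khovanskii's Fewnomial Theory \cite{Kho} suggests asking the same question with the number of terms $t$ in place of the degree. Benedetti and Risler \cite{BR} conjectured that the answer is then still finite. Coste \cite{Cos} and van den Dries \cite{vdD} proved this, and Basu and Vorobjov \cite{BV} bounded the number of homotopy types in $n$ variables by $2^{(nt)^{O(1)}}$. The true rate of growth has remained unknown. Here we prove a lower bound with exponent $t^3$, and we show that this exponent is correct for three large classes of hypersurfaces.

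We use the language of Rojas and Rusek \cite{RR}. An {\em $n$-variate exponential $t$-sum} is a function
\[ g(y):=\sum_{j=1}^t c_je^{a_j\cdot y} \]
on $\Rn$, with nonzero real $c_j$ and distinct $a_j\in\Rn$. Its {\em spectrum} is $\cA:=\{a_1,\ldots,a_t\}$, and $g$ is {\em honest} when $\cA$ lies in no affine hyperplane. We always write $t=n+k$. The real zero set $Z_\R(g)$ is {\em smooth} when $\nabla g$ vanishes nowhere on it. When the $a_j$ are nonnegative integer vectors, $Z_\R(g)$ becomes the positive zero set of a $t$-nomial under $x=e^y$, and the {\em degree} of $g$ is the total degree of that $t$-nomial. {\em Isotopy} means ambient isotopy in $\Rn$. The {\em homology type} of a space is the isomorphism class of its graded integral homology.

\begin{thm}\label{thm:lower}
There are absolute constants $c>0$ and $m_0$ with the following property. For all $n,k\geq m_0$, the smooth real zero sets of honest $n$-variate exponential $(n+k)$-sums have at least
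\[ \binom{n+k}{n}^{cnk} \]
homology types, and hence at least as many homotopy types and isotopy types. These types are attained by patchworked sums with margin $1$ (see Definitions \ref{dfn:viro} and \ref{dfn:margin}). When $n\leq k$, the sums can also be chosen of degree $\binom{n+k}{n}^{O(1)}$.
\end{thm}

\noindent
We prove Theorem \ref{thm:lower} in Section \ref{sec:lower}. Taking $n=\lfloor t/2\rfloor$ gives $2^{\Omega(t^3)}$ types. The best earlier lower bound we know of is $2^{\Omega(t)}$, derived from \cite{OK} in \cite[Lemma 1.2]{RR}.

The theorem also says something new when $k$ is fixed. Rojas and Rusek bound the number of isotopy types by $O(n^2)$ when $k=3$ and both the spectrum and the signs of the coefficients are fixed. (See \cite{BHT,DRT} for later work on that case.) For each fixed $k\geq m_0$, Theorem \ref{thm:lower} gives $n^{\Omega(n)}$ types. So no polynomial bound, and not even an exponential one, survives once the spectrum is allowed to move.

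The shape of the bound has a simple meaning. Up to affine maps, a spectrum depends on $n(k-1)$ real parameters. The theorem says that the topology of $Z_\R(g)$ can record on the order of $\log\binom{n+k}{n}$ bits of each of them. A binomial coefficient of the same kind appears in the recent lower bounds of Bihan \cite{Bih} and Wang and Wang \cite{WW} for the number of positive roots of a sparse system.

\subsection{Patchworking, Margins, and Matching Upper Bounds}
Our upper bounds concern sums of bounded degree and the following two classes, in which the exponents are arbitrary real vectors.

\begin{dfn}\label{dfn:viro}
Fix an honest spectrum, signs $\sigma_j=\pm1$, and heights $h_j\in\R$. Assume that, for every $y$, the $a_j$ that maximize $a_j\cdot y+h_j$ are affinely independent. These subsets then form a triangulation of the convex hull of $\cA$. We call
\[ g_\tau(y):=\sum_j\sigma_je^{a_j\cdot y+\tau h_j} \]
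{\em patchworked} when $\tau$ is large enough for Viro's Theorem to apply. \dia
\end{dfn}

\noindent
Viro's Theorem says that, for all large $\tau$, the set $Z_\R(g_\tau)$ is smooth and the homeomorphism type of the pair $(\Rn,Z_\R(g_\tau))$ depends only on the abstract triangulation and the signs. See \cite[Ch.\ 11]{GKZ}, and \cite[Sec.\ 4.1]{BHT} for real exponents.

\begin{dfn}\label{dfn:margin}
Suppose $g$ has coefficients of both signs. Write $g=g_+-g_-$, where $g_+$ collects the positive terms, and set $F:=\log(g_+/g_-)$. We say $g$ has {\em margin} $\eps>0$ if $F$ has no critical values in $[-\eps,\eps]$ and is a trivial fibration over this interval. \dia
\end{dfn}

\noindent
So the margin is the amount by which $g_-$ can be rescaled, on a logarithmic scale, with no change of topology in $\Rn$ or at infinity. Such changes can occur only where $g_+-e^sg_-$ meets the discriminant of $\cA$ or of one of its faces (compare \cite[Sec.\ 3]{RR}). We will use only the definition.

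\begin{ex}
For $g=1-2be^y+e^{2y}$ with $b>0$ we have $F=\log\cosh y-\log b$. The discriminant is $b=1$, and $g$ has margin $\eps$ exactly when $\eps<|\log b|$. \dia
\end{ex}

\begin{thm}\label{thm:upper}
There is an absolute constant $C$ such that the following holds for all $n,k,D\geq1$ and $0<\eps\leq1$. Let $t:=n+k$ and $\mu:=\min\{n,k\}$, and consider honest $n$-variate exponential $t$-sums with smooth real zero set.
\begin{enumerate}
\item The patchworked sums have at most $\binom{t}{n}^{Cnk}$ isotopy types.
\item The sums of degree at most $D$ have at most $(2nD)^{Cnt}$ isotopy types.
\item The sums with margin $\eps$ have at most $\left(t+\log\frac1\eps\right)^{Cn^2t}$ homotopy types.
\item The sums with margin $\eps$ have at most $\left(t+\log\frac1\eps\right)^{C\mu^2t}$ homology types.
\end{enumerate}
\end{thm}

\noindent
We prove Theorem \ref{thm:upper} in Section \ref{sec:upper}. Assertions (1) and (2) follow by standard counting, in the manner of Goodman and Pollack \cite{GP} and Alon \cite{Alo}. Assertions (3) and (4) are the substantial ones. They place no restriction on the exponents, and the logarithms of their bounds depend only doubly logarithmically on $1/\eps$. Since $\log\binom tn=\Theta(\mu\log(t/\mu))$ and $nk=\Theta(\mu t)$, the two theorems combine as follows.

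\begin{cor}\label{cor:sharp}
For $n,k\geq m_0$, and a suitable absolute constant $C'$, each of the following counts is $\binom{n+k}{n}^{\Theta(nk)}$:
\begin{enumerate}
\item the isotopy types of patchworked sums;
\item the isotopy types of sums of degree at most $\binom tn^{C'}$, when $n\leq k$;
\item the homology types of sums with margin $\eps$, when $\mu\leq t^{0.99}$ and $e^{-t^{100}}\leq\eps\leq1$.
\end{enumerate}
Summing over $n$, patchworked $t$-sums have $2^{\Theta(t^3)}$ isotopy types, and so do $t$-sums of degree at most $2^{C't}$. The $t$-sums with margin $\eps$ have $2^{t^{3+o(1)}}$ homotopy types whenever $\exp(-\exp(t^{o(1)}))\leq\eps\leq1$. \qed
\end{cor}

\begin{rem}
We do not prove a matching upper bound for {\em all} exponential sums at once. A sum with unrestricted exponents and an extremely small margin escapes Theorem \ref{thm:upper}. The natural way to treat such sums runs into the quadratic exponent in the fewnomial bounds of \cite{Kho,BS}. Our lower bound has no such restriction, but the constant $m_0$ is large and we have not tried to reduce it. \dia
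\end{rem}

Three ideas enter Theorem \ref{thm:lower}. The first (Section \ref{sec:trop}) is that torsion in homology survives two dualities. One turns a system of piecewise linear inequalities into a single exponential sum, and the other exchanges the roles of $n$ and $k$. The second idea is to store a large table of primes in the slopes of a small piecewise linear system. The third is to attach a Moore space to each stored prime, so that the homology reveals the contents of the table. These last two steps are carried out in Section \ref{sec:primes}.

Several ingredients are borrowed. Reading many digits out of one weight is the device behind the VC-dimension lower bounds of \cite{BMM,BHLM}, and we compose zigzag functions as in \cite{Tel}. Combining inequalities through multipliers and then applying Alexander duality is familiar from Agrachev's work on quadrics \cite{Agr}. Gale duality was brought into fewnomial theory in \cite{BS}.

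\section{Tropical Sums, Nerves, and Two Dualities}\label{sec:trop}
We write $\simeq$ for homotopy equivalence. For a space $Y$ with finitely generated homology, let $\tp(Y)$ be the set of primes $p$ such that $H_*(Y;\Z)$ has $p$-torsion. By the Universal Coefficient Theorem, cohomology gives the same set.

\begin{dfn}
A {\em signed family} on $\Rn$ is a finite list $\ell$ of affine functions $\ell_j(y)=a_j\cdot y+h_j$, indexed by the disjoint union of two nonempty sets $P$ (the {\em positive} functions) and $Q$ (the {\em negative} ones). Set
\[ \Theta:=\max_{i\in P}\ell_i-\max_{j\in Q}\ell_j,\qquad U(\ell):=\{\Theta>0\},\qquad
\gamma_I:=\sup_{y}\min_{i\in I,\,j\in Q}\bigl(\ell_i(y)-\ell_j(y)\bigr), \]
where $\emptyset\neq I\subseteq P$. Let $\cN(\ell)$ be the simplicial complex whose nonempty faces are the $I$ with $\gamma_I>0$. We call $\ell$ {\em generic} if no $\gamma_I$ is zero and, at every $y$, the maximal functions have affinely independent gradients. \dia
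\end{dfn}

\begin{lemma}\label{lemma:smooth}
Let $\ell$ be a signed family.
\begin{enumerate}
\item We have $U(\ell)\simeq\cN(\ell)$. If $\ell$ is generic then also $\{\Theta\geq0\}\simeq\cN(\ell)$.
\item We can make $\ell$ generic by changing the $h_j$, without changing $\cN(\ell)$.
\item Suppose $\ell$ is generic with distinct gradients, and form $g_\tau$ as in Definition \ref{dfn:viro}, with $\sigma_j=1$ exactly for $j\in P$. For all large $\tau$, the sum $g_\tau$ has margin $1$ and $\{g_\tau>0\}\simeq U(\ell)$.
\end{enumerate}
\end{lemma}

\pf{Proof}
(1) The set $\{\Theta>s\}$ is covered by the open convex sets $\{\ell_i>\max_Q\ell_j+s\}$ with $i\in P$. The nerve of this cover is $\{I\mid\gamma_I>s\}$, so the Nerve Theorem applies. For $\{\Theta\geq0\}$ use the corresponding closed polyhedra, noting that a finite supremum $\gamma_I$ is attained.

(2) Lower all the positive functions by the same small amount. This makes every $\gamma_I$ nonzero and leaves $\cN(\ell)$ unchanged. The $\gamma_I$ depend continuously on the $h_j$, so we can then make a small generic perturbation of the $h_j$.

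(3) Let $G_\tau(y):=\frac1\tau F(\tau y)$, where $F$ is the function attached to $g_\tau$ in Definition \ref{dfn:margin}. Then $|G_\tau-\Theta|\leq(\log t)/\tau$, where $t$ is the number of functions. Also $\nabla G_\tau=\sum_P\alpha_ia_i-\sum_Q\beta_ja_j$, where $\alpha$ and $\beta$ are the probability vectors proportional to $(e^{\tau\ell_i})_{i\in P}$ and $(e^{\tau\ell_j})_{j\in Q}$.

We claim there is a $\delta>0$ such that, for all large $\tau$, we have $|\nabla G_\tau|\geq\delta$ wherever $|G_\tau|\leq\delta$. If not, there are sequences $\tau\to\infty$ and $y$ along which $G_\tau(y)\to0$, $\nabla G_\tau(y)\to0$, and $\alpha,\beta$ converge. Let $S$ be the union of the supports of the two limits. The $a_j$ with $j\in S$ are affinely dependent. On the other hand $\Theta(y)\to0$, so every $\ell_j$ with $j\in S$ comes within $o(1)$ of the maximum of the whole family. A system of linear inequalities that can be satisfied with arbitrarily small error has a solution. So the $\ell_j$ with $j\in S$ are all maximal at some point, contradicting genericity.

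The flow of the bounded vector field $\nabla G_\tau/|\nabla G_\tau|^2$ now trivializes $G_\tau$ over $[-\delta,\delta]$, so $g_\tau$ has margin $\tau\delta$. Shrink $\delta$ so that $|\gamma_I|>\delta$ for all $I$. For large $\tau$,
\[ \{G_\tau>\delta/2\}\subseteq\{\Theta>\delta/4\}\subseteq\{G_\tau>0\}\subseteq\{\Theta>-\delta/4\}. \]
The first set includes into the third by a homotopy equivalence, thanks to the trivialization. The second includes into the fourth by a homotopy equivalence, since both covers in (1) have nerve $\cN(\ell)$. It follows that all three inclusions are homotopy equivalences. \qed

\medskip
The next lemma converts $U(\ell)$ into a hypersurface with prescribed $n$ and $k$.

\begin{lemma}\label{lemma:pad}
Let $\ell$ be a signed family of $N$ functions with $\tp(U(\ell))\neq\emptyset$, and let $n'$ be the dimension of the affine hull of its gradients. Suppose $n>n'$ and $k\geq N-n'$. Then there is an honest, patchworked, $n$-variate $(n+k)$-sum $g$ with margin $1$ such that $Z_\R(g)\simeq U(\ell)$. If the gradients of $\ell$ have integer entries bounded by $B$, then $g$ can be taken of degree $O(ntB)$.
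\end{lemma}

\pf{Proof}
We modify $\ell$ in four steps, none of which changes the homotopy type of $U(\ell)$.

First, whenever two functions have the same gradient, delete the smaller one. If a positive function equals a negative one, delete the positive one. Both signs remain, since $U(\ell)$ is neither empty nor the whole space. Second, subtract one of the functions from all of them, and restrict to a coordinate subspace complementary to the common kernel of the gradients. The gradients now affinely span $\R^{n'}$, and $n'\geq1$.

Third, append negative functions $(1-s)\ell_1+s\ell_2-1$, with $0<s<1$ and with new gradients, until there are $n'+k$ functions. Fourth, adjoin a new variable $w$ together with the negative function $w$, and do this $n-n'$ times. Each time, $U$ is replaced by $\{(y,w)\mid y\in U,\ w<\max_P\ell_i(y)\}\simeq U$.

Now apply Lemma \ref{lemma:smooth}. The resulting sum has the form $g=f(y)-be^w$ with $b>0$. So $Z_\R(g)$ is the graph of a function over $\{f>0\}$, and $\{g>0\}$ is the region below this graph. Thus $Z_\R(g)\simeq\{g>0\}\simeq U(\ell)$.

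For the last assertion, multiply the gradients by $2t$ before the third step, so that there are enough lattice points between $a_1$ and $a_2$. At the end, translate the spectrum into the nonnegative orthant. \qed

\begin{dfn}
A {\em max-system of size $(d,N)$} is a list of $r$ inequalities $A_i(y)\leq B_i(y)$ in $m$ variables, where $m+r\leq d$, each $A_i$ and $B_i$ is a maximum of affine functions, and at most $N$ affine functions are used in all. \dia
\end{dfn}

\begin{lemma}\label{lemma:cayley}
Suppose a max-system of size $(d,N)$ has compact solution set $X$. Then there is a signed family $\ell$ of at most $N$ functions, in at most $d$ variables, with $\tp(U(\ell))=\tp(X)$. Its gradients are those of the system, each extended by a standard basis vector.
\end{lemma}

\pf{Proof}
Introduce variables $\lambda_1,\ldots,\lambda_r$. Add $\lambda_i$ to each affine function in $A_i$ to get the positive functions, and to each affine function in $B_i$ to get the negative ones. Let $\chi_i:=A_i-B_i$. The homeomorphism $\lambda_i\mapsto\lambda_i+B_i(y)$ carries $U(\ell)$ to
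\[ \bigl\{(y,\lambda)\bigm|\chi_i(y)>\max\nolimits_j\lambda_j-\lambda_i\text{ for some }i\bigr\}. \]
This set is stable under $\lambda\mapsto s\lambda$ for $0\leq s\leq1$. So it retracts by deformation onto its slice $\lambda=0$, which is $\R^m\setminus X$. Alexander duality gives $\widetilde H_i(\R^m\setminus X)\cong H^{m-1-i}(X)$. \qed

\medskip
Our second duality trades few variables for few excess terms.

\begin{lemma}\label{lemma:gale}
Let $\ell$ be a signed family of $N$ functions on $\R^d$ with $\tp(U(\ell))\neq\emptyset$. Then there is a signed family $\ell^*$ of $N+2d+3$ functions, whose gradients have an affine hull of dimension between $N+d$ and $N+2d+2$, such that $\tp(U(\ell^*))=\tp(U(\ell))$.
\end{lemma}

\pf{Proof}
We may assume $\ell$ is generic. Consider the polyhedron of all $(y,u)\in\R^{d+1}$ with $u\geq\ell_j(y)$ for every $j$. Let $\cT$ be the nerve of its faces $\{u=\ell_i\}$ with $i\in P$. The union of these faces projects homeomorphically onto $\{\Theta\geq0\}$, so $\cT\simeq U(\ell)$. Intersect the polyhedron with a cube so large that $\cT$ does not change. We obtain a polytope $\Pi$ defined by $N':=N+2d+2$ affine inequalities $x_l\geq0$, indexed by $P\sqcup Q'$, where $Q'$ consists of $Q$ and the facets of the cube.

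Let $V\subseteq\R^{N'}$ be the linear span of all values of the affine map $x=(x_l)$, so $\dim V\leq d+2$. Homogenizing the inequalities of the cube shows that every nonzero nonnegative vector of $V$ is a positive multiple of $x(\xi)$ for some $\xi\in\Pi$. Since $\cT$ has torsion it is not a simplex, so the $x_i$ with $i\in P$ have no common zero on $\Pi$.

Let $I\subseteq P$ be nonempty. By Motzkin's Transposition Theorem, exactly one of the following holds.
\begin{itemize}
\item[(i)] Some $z\in V^\perp$ has $z_i>0$ for all $i\in I$, and $z_j\geq0$ for all $j\in Q'$.
\item[(ii)] Some nonnegative $x\in V$ is supported in $I\cup Q'$ and is not identically zero on $I$.
\end{itemize}
By the preceding paragraph, (ii) says that $P\setminus I\in\cT$. So the sets satisfying (i) are the nonempty faces of the Alexander dual $\cT^*:=\{I\mid P\setminus I\notin\cT\}$. Combinatorial Alexander duality \cite{BT} states that $\widetilde H_i(\cT^*)\cong\widetilde H^{|P|-i-3}(\cT)$. Hence $\tp(\cT^*)=\tp(\cT)$.

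Define $\ell^*$ on $V^\perp$ as follows, with $K$ a large constant. The positive functions are the $z_i$ with $i\in P$. The negative functions are $0$ and the $-Kz_j$ with $j\in Q'$. If (i) holds then clearly $I\in\cN(\ell^*)$. Suppose instead that (ii) holds with witness $x$, and yet $I\in\cN(\ell^*)$ with witness $z$. Then $\zeta:=\min_Iz_i$ is positive and $z_j>-\zeta/K$ on $Q'$, so
\[ 0=x\cdot z\geq\zeta\Bigl(\sum_{i\in I}x_i-\frac1K\sum_{j\in Q'}x_j\Bigr). \]
This is impossible for large $K$. There are only finitely many $I$, so $\cN(\ell^*)=\cT^*$ for large $K$. Finally, the gradients of $\ell^*$ affinely span a space of dimension $\dim V^\perp$, and $N+d\leq\dim V^\perp\leq N'$. \qed

\section{Storing Primes in a Piecewise Linear System}\label{sec:primes}
We first need a Moore space whose description depends on the prime only through one side of a rectangle. Let $\omega(x):=1-2\,\dist(x,2\Z)$, a piecewise linear version of $\cos\pi x$. For a prime $p$ and $u\in R_p:=[0,p]\times[0,1]$, put
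\[ \Psi(u):=\bigl(\omega(u_1),\,\omega(u_1+u_2+\tfrac12)\bigr),\qquad \rho(u):=\min\{u_1,\,p-u_1,\,u_2,\,1-u_2\}. \]
Let $M_p$ be the set of $(u,v,z)\in R_p\times[-1,1]^2\times\R$ satisfying at least one of the conditions
\begin{equation}\label{eq:moore}
\text{(a) } v=\Psi(u)\text{ and }z=\rho(u),\qquad\qquad\text{(b) } z=0\text{ and }|v_1|+|v_2|\geq1.
\end{equation}

\begin{lemma}\label{lemma:moore}
The set $M_p$ is compact and $\tp(M_p)=\{p\}$.
\end{lemma}

\pf{Proof}
Condition (a) defines a closed disc. Condition (b) defines a compact set that retracts by deformation onto the circle $|v_1|+|v_2|=1$.

Note that $|\omega(x)|+|\omega(x+\frac12)|=1$ and $\omega(x+1)=-\omega(x)$. As $u$ runs from left to right along the bottom edge of $R_p$, the point $\Psi(u)$ makes $p$ clockwise half-turns on this circle. Along the top edge $\Psi$ is the mirror image of this path, so going from right to left it makes $p$ more clockwise half-turns. On each vertical edge $\Psi$ traces a closed path in one of the lines $v_1=\pm1$.

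Since $\rho$ vanishes exactly on $\partial R_p$, the disc meets the set (b) exactly along its boundary circle, which is attached with degree $\pm p$. So $M_p$ is homotopy equivalent to a circle with a $2$-cell attached by degree $p$. \qed

\medskip
We will build max-systems from three kinds of conditions.
\begin{itemize}
\item[(A)] Any number of linear inequalities can be merged into one inequality $\max\{\cdots\}\leq0$.
\item[(B)] A continuous piecewise linear $\varphi:\R\to\R$ with $\kappa$ breakpoints is a difference of two maxima of at most $\kappa+1$ affine functions. So an equation $x'=\varphi(x)$ costs two inequalities and $O(\kappa+1)$ affine functions. In particular, the condition $x\in\{0,\ldots,\kappa\}$ costs this much, since it says that the distance from $x$ to this set is zero.
\item[(C)] A fixed expression built from affine functions by sums, differences, maxima, and minima is a difference of two maxima of $O(1)$ affine functions.
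\end{itemize}
Integer slopes remain integer under these operations.

\begin{prop}\label{prop:table}
There is an absolute constant $C_1\geq1$ with the following property. Let $L\geq56$ and $T\geq2L$ be integers, and let $q:=\lfloor T/L\rfloor$. Then at least $q^{TL^2/8}$ different nonempty sets of primes occur as $\tp(X)$, where $X$ is the compact solution set of a max-system of size $(C_1L,C_1T)$. The gradients of these systems have integer entries of size $O(Tq^L)$.
\end{prop}

\pf{Proof}
Since $q\geq2$ and $q\geq T/(2L)$, we have $q^L\geq2^{L-14}T^7/L^7\geq T^7$. Let $w$ be the least integer with $q^w\geq T^6$. Then $q^w<T^7$ and $w\leq L$. Put
\[ K:=\lfloor L/w\rfloor\geq L/(2w),\qquad M:=TLK\leq T^3\leq q^{w/2}. \]
By Chebyshev's estimate there are at least $q^{3w/4}$ primes below $q^w$. So the number of sets of $M$ such primes is at least $(q^{w/4})^M\geq q^{TL^2/8}$.

Fix one of these sets and label its elements $p_{jla}$, where $1\leq j\leq T$, $1\leq l\leq L$, and $0\leq a<K$. Pack them into a $T\times L$ table of integers
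\[ E_{jl}:=\sum_{a}p_{jla}\,q^{aw}<q^L. \]
Now take real variables $j,\ b,\ p,\ e_1,\ldots,e_L,\ f_0,\ldots,f_{K-1},\ \xi_0,\ldots,\xi_{L-1}$ subject to
\begin{gather}
j\in\{1,\ldots,T\},\quad b=j^2,\quad e_l,f_a\in\{0,1\},\quad \xi_i\in\{0,\ldots,q-1\},\quad \sum_le_l=\sum_af_a=1,\label{eq:disc}\\
\Bigl|\sum_{i}\xi_iq^i-\sum_lE_{j'l}\,e_l\Bigr|\leq q^L\bigl(b-2j'j+j'^2\bigr)\qquad\text{for }j'=1,\ldots,T,\label{eq:row}\\
\Bigl|p-\sum_{i<w}\xi_{aw+i}\,q^i\Bigr|\leq q^L(1-f_a)\qquad\text{for }a=0,\ldots,K-1.\label{eq:word}
\end{gather}
The equation $b=j^2$ is imposed through the piecewise linear function interpolating the squares of $1,\ldots,T$.

A solution of \eqref{eq:disc} selects a row $j$, a column $l$ with $e_l=1$, and a position $a$ with $f_a=1$. The right side of \eqref{eq:row} equals $q^L(j-j')^2$. So \eqref{eq:row} holds automatically for $j'\neq j$, and for $j'=j$ it says that the $\xi_i$ are the base $q$ digits of $E_{jl}$. In the same way, \eqref{eq:word} says exactly that $p=p_{jla}$. Thus there is one solution for each triple $(j,l,a)$, and its $p$-coordinate is $p_{jla}$.

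By (B), the conditions \eqref{eq:disc} cost $O(L)$ inequalities and $O(T+Lq)=O(T)$ affine functions. The conditions \eqref{eq:row} and \eqref{eq:word} are $O(T)$ linear inequalities, so (A) applies.

It remains to add variables $(u,v,z)$ and the condition $(u,v,z)\in M_p$. The constraints $u\in R_p$ and $v\in[-1,1]^2$ are linear in $(u,v,p)$. The two arguments of $\omega$ in $\Psi(u)$ lie in $[0,T^8]$. Let $\Lambda_i(x):=\dist(x,2T^i\Z)$. Then $\Lambda_i=\Lambda_i\circ\Lambda_{i+1}$, so
\[ \Lambda_0=\Lambda_0\circ\Lambda_1\circ\cdots\circ\Lambda_7. \]
For arguments in $[0,T^8]$, the factor $\Lambda_i$ is only evaluated on $[0,T^{i+1}]$, where it has $T$ linear pieces. So sixteen new variables, and sixteen equations of type (B) with $O(T)$ breakpoints, make both coordinates of $\Psi(u)$ into affine functions of our variables. The disjunction \eqref{eq:moore} then becomes one inequality of type (C):
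\[ \min\Bigl\{\|v-\Psi(u)\|_1+|z-\rho(u)|,\ \ |z|+\max\{0,\,1-\|v\|_1\}\Bigr\}\leq0. \]

The whole system has size $(O(L),O(T))$, and its gradients are integral of size $O(Tq^L)$. The sixteen new variables are continuous functions of $u$. So the solution set is homeomorphic to the disjoint union of the $M_{p_{jla}}$, and Lemma \ref{lemma:moore} finishes the proof. \qed

\section{The Proof of Our Lower Bound: Theorem \ref{thm:lower}}\label{sec:lower}
Let $\mu:=\min\{n,k\}$ and $\nu:=\max\{n,k\}$, and set
\[ L:=\left\lfloor\frac{\mu}{16C_1}\right\rfloor,\qquad T:=\left\lfloor\frac{\nu}{8C_1}\right\rfloor,\qquad q:=\lfloor T/L\rfloor. \]
If $m_0$ is large then $L\geq56$, $T\geq2L$, and $\max\{2,\nu/(2\mu)\}\leq q\leq4\nu/\mu$. Proposition \ref{prop:table} and Lemma \ref{lemma:cayley} give at least $q^{TL^2/8}$ signed families $\ell$ for which the sets $\tp(U(\ell))$ are nonempty and pairwise distinct. Each family has $N\leq\nu/8$ functions in $d\leq\mu/16$ variables.

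If $n\leq k$, we apply Lemma \ref{lemma:pad} directly to $\ell$. This is allowed because $n'\leq d<n$ and $N\leq k$.

If $n>k$, we first replace $\ell$ by the family $\ell^*$ of Lemma \ref{lemma:gale}. Its gradients have an affine hull of dimension $n'\leq N+2d+2<n$, and its number of functions exceeds $n'$ by at most $d+3\leq k$. So Lemma \ref{lemma:pad} applies again.

In both cases we obtain honest patchworked $(n+k)$-sums with margin $1$, whose zero sets are smooth and have pairwise distinct sets of torsion primes. Since $\log\binom{n+k}{n}\leq\mu\log(2e\nu/\mu)=O(\mu\log q)$ and $\mu\nu=nk$, the logarithm of their number is at least
\[ \tfrac18TL^2\log q=\Omega(\nu\mu^2\log q)=\Omega\left(nk\log\binom{n+k}{n}\right). \]

Finally, when $n\leq k$ the degree is $O(ntTq^L)$ by Lemma \ref{lemma:pad}. Here $n,T\leq t\leq\binom tn$. Also $\binom tn\geq(t/\mu)^\mu\geq2^\mu$, so $q^L\leq(4\nu/\mu)^\mu\leq\binom tn^3$. \qed

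\section{Counting Chambers: Proving Theorem \ref{thm:upper}}\label{sec:upper}
We will use Warren's bound \cite{War}, in the form given in \cite{PR}: a list of $s$ real polynomials of degree at most $d$ in $W$ variables has at most $(O(sd))^W$ connected components of realizable sign conditions.

Let $f_1,\ldots,f_s$ be real polynomials of degree at most $d$ in variables $z\in\R^m$ and parameters $\theta\in\R^W$, with $\pm z_1,\ldots,\pm z_m$ among them. Given $(\theta,\eta)\in\R^W\times\R^s$, the $2m$ inequalities $f_i\leq\eta_i$ coming from the $\pm z_j$ define a box. The signs of all the $f_i-\eta_i$ partition this box. We call $(\theta,\eta)$ {\em transverse} if, at each point of the box, the $z$-gradients of those $f_i$ with $f_i=\eta_i$ are linearly independent. By Sard's Theorem, for each $\theta$, almost every $\eta$ is transverse.

\begin{lemma}\label{lemma:chambers}
Up to homeomorphisms preserving all signs, the transverse parameters yield at most $(sd)^{O(m(W+s))}$ partitioned boxes.
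\end{lemma}

\pf{Proof}
The transverse parameters form an open set. Over this set the family is locally trivial, by Thom's First Isotopy Lemma \cite{GM}.

A failure of transversality involves a set $J$ of at most $m+1$ indices and an $i_0\in J$ for which
\[ f_i=\eta_i\ \ (i\in J),\qquad\sum_{i\in J}\lambda_i\nabla_zf_i=0,\qquad\lambda_{i_0}=1 \]
has a solution $(z,\lambda)$. Over $\mathbb C$, these equations define a variety of degree at most $d^{2m+1}$, by B\'ezout's Inequality \cite{Hei}. Its projection to $(\theta,\eta)$-space is constructible, and has measure zero by Sard's Theorem. So the projection lies in the zero set of a nonzero real polynomial of degree at most $2d^{2m+1}$.

The product $\Delta$ of these polynomials, over all $J$ and $i_0$, has degree $(sd)^{O(m)}$. The partitioned box has constant type on each component of $\{\Delta\neq0\}$, and each transverse parameter is a limit of points of $\{\Delta\neq0\}$. Now apply Warren's bound. \qed

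\medskip
We also need a standard way to truncate. Let $S\subseteq\Rn$ be closed and definable in the o-minimal structure $\R_{\exp}$ \cite{Wil}, and let $\cB$ be a box with the origin in its interior. Apply the Trivialization Theorem \cite[Ch.\ 9]{vdD} to the gauge function of $\cB$. It shows that, for all large $R$, the set $S\cap R\cB$ is a deformation retract of $S$, and the pair $(\Rn,S)$ is homeomorphic to the interior of $R\cB$ paired with its intersection with $S$. We then say $R\cB$ {\em captures} $S$. By Fubini's Theorem, any finite number of such sets are captured by a common box chosen outside any given null set of boxes.

Finally, every orientation preserving homeomorphism of $\Rn$ is isotopic to the identity \cite{Kir,Qui}. So each homeomorphism type of pairs $(\Rn,Z)$ contains at most two isotopy types.

\pf{Proof of Assertion (1)}
After relabeling and an affine change of the points $(a_j,h_j)$, we may assume that $a_1,\ldots,a_{n+1}$ are the vertices of the standard simplex and have height $0$. This leaves $(n+1)(k-1)$ parameters. The triangulation is determined by the signs of the maximal minors of the two matrices with columns $(1,a_j)$ and $(1,a_j,h_j)$. There are $\binom{t+1}{n+2}\leq t^2\binom tn$ such minors, each of degree at most $t$. Since $t\leq\binom tn$, Warren's bound gives $\binom tn^{O(nk)}$ triangulations. The $2^t$ choices of signs are absorbed in this estimate, and we conclude by Viro's Theorem. \qed

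\pf{Proof of Assertion (2)}
There are at most $(D+1)^{nt}$ spectra. Fix one, and use the coordinates $x=e^y$, in which boxes remain boxes. Apply Lemma \ref{lemma:chambers} to the $\pm x_i$ and $\sum_jc_jx^{a_j}$, with $\theta=(c_j)$. A smooth $Z_\R(g)$ is transverse to all faces of almost every box. So it is captured by a box that gives a transverse parameter, and the partitioned box determines the pair $(\Rn,Z_\R(g))$. This leaves $(2nD)^{O(nt)}$ possibilities. \qed

\subsection{Rational Approximation: Assertion (3)}
Let $g$ have margin $\eps$. Let $P$ and $Q$ index its positive and negative terms; up to relabeling there are fewer than $t$ choices for them. Put $\ell_j(y):=a_j\cdot y+\log|c_j|$. We will trap $F$ near a semi-algebraic function in which the exponents appear only as coefficients.

Let $E_d$ be the Taylor polynomial of $e^s$ of degree $d$. Following the idea of \cite{CMV}, note that
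\[ 0\leq1/E_d(s)-e^{-s}\leq2e^{-d/6}\qquad\text{for all }s\geq0. \]
Indeed, for $s\leq d/6$ the difference is at most $e^s-E_d(s)\leq2^{-d}$. For larger $s$ it is at most $1/E_d(d/6)\leq e^{-d/6}+2^{-d}$. Take $d:=\lceil6\log(1000t/\eps)\rceil$ and $\phi(x):=e/E_d(1-x)$. For $x\leq1$ we then have
\[ \phi'(x)>0\qquad\text{and}\qquad e^x\leq\phi(x)\leq e^x+0.006\,\eps/t. \]

Consider the conditions
\begin{equation}\label{eq:u}
\sum_{i\in P}\phi(\ell_i(y)-u)=1,\qquad\ell_i(y)-u\leq1\ \text{ for all }i\in P.
\end{equation}
Where the inequalities hold, the sum is strictly decreasing in $u$. It exceeds $1$ at $u=\log g_+(y)-\eps/20$ and is less than $1$ at $u=\log g_+(y)+\eps/20$. So \eqref{eq:u} defines a smooth function $u(y)$ within $\eps/20$ of $\log g_+$. Define $v(y)$ in the same way from $Q$. Then $|u-v-F|<\eps/10$ on all of $\Rn$.

Apply Lemma \ref{lemma:chambers} with $z=(y,u,v)$, and with $\theta$ the $(n+1)t$ coefficients of the $\ell_j$. The polynomials are:
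\begin{itemize}
\item the $\pm z_i$;
\item the $\ell_i-u$ and the $\ell_j-v$, with $\eta$ near $1$;
\item the equation in \eqref{eq:u} and its analogue for $v$, cleared of denominators, with $\eta$ near $0$;
\item four copies of $u-v$, with $\eta$ near $\pm\eps/4$ and $\pm3\eps/4$.
\end{itemize}
There are $O(t)$ polynomials, of degree $O(td)$, in $n+2$ variables. So there are at most $(t+\log\frac1\eps)^{O(n^2t)}$ partitioned boxes. We now show that the partitioned box determines the homotopy type of $Z_\R(g)$.

Choose a generic box $\cB$ in $y$-space capturing the sets $\{|F|\leq s\}$ for $s=0,\eps/2,\eps$, and write $S(s):=\{|F|\leq s\}\cap\cB$. By the definition of margin, the inclusions $S(0)\subseteq S(\eps/2)\subseteq S(\eps)$ are homotopy equivalences, and $S(0)\simeq Z_\R(g)$. Choose the ranges of $u$ and $v$ large, and choose the remaining $\eta_i$ generic and very close to the values listed. The parameter is then transverse.

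By compactness and the Implicit Function Theorem, the perturbed conditions \eqref{eq:u} still define functions $u$ and $v$ on $\cB$, with $|u-v-F|<\eps/8$. Let $\widetilde S_1\subseteq\widetilde S_2$ be the parts of their graph where $u-v$ lies between the two inner levels and the two outer levels, respectively. These sets are given by fixed sign conditions. Identifying them with their projections to $\cB$, we have
\[ S(0)\subseteq\widetilde S_1\subseteq S(\eps/2)\subseteq\widetilde S_2\subseteq S(\eps). \]

Suppose a second sum, with sets $S'(s)$, yields a homeomorphic partitioned box. We can then identify the two pairs $(\widetilde S_2,\widetilde S_1)$. Let $r:S(\eps)\to S(0)$ and $r':S'(\eps)\to S'(0)$ be homotopy inverses of the inclusions. On $S'(\eps/2)$, the map $r'$ is homotopic to the identity within $S'(\eps/2)$. Since
\[ S(0)\subseteq\widetilde S_1\subseteq S'(\eps/2)\subseteq\widetilde S_2\subseteq S(\eps), \]
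the composite $r\circ r'|_{S(0)}$ is homotopic to $r|_{S(0)}$, and hence to the identity. By symmetry the same holds for $r'\circ r|_{S'(0)}$. So $S(0)\simeq S'(0)$. \qed

\subsection{Passing to the Gale Dual: Assertion (4)}
In view of Assertion (3), we need only prove the bound $(t+\log\frac1\eps)^{O(k^2t)}$. For a nonempty smooth zero set, the Mayer--Vietoris sequence gives
\[ \widetilde H_*(Z_\R(g))\cong\widetilde H_*(\{g>0\})\oplus\widetilde H_*(\{g<0\}). \]
Since $-g$ also has margin $\eps$, it suffices to count the homology types of $\{F<0\}$.

Let $\Delta_P$ and $\Delta_Q$ be the simplices of probability vectors on $P$ and $Q$, and let $\mathrm{Ent}(\alpha):=-\sum_i\alpha_i\log\alpha_i$. Define
\begin{gather*}
\Pi:=\Bigl\{(\alpha,\beta)\in\Delta_P\times\Delta_Q\Bigm|\sum_i\alpha_ia_i=\sum_j\beta_ja_j\Bigr\},\\
\Phi(\alpha,\beta):=\sum_i\alpha_i\log|c_i|+\mathrm{Ent}(\alpha)-\sum_j\beta_j\log|c_j|-\mathrm{Ent}(\beta),
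\end{gather*}
and $X_s:=\{\Phi\geq s\}\subseteq\Pi$. For compact $X\subseteq\Pi$, let $\cH^*(X)$ be the cohomology of $X$ relative to the subset where some $\beta_j$ vanishes. We claim that
\begin{equation}\label{eq:dual}
\widetilde H_i(\{F<s\})\cong\cH^{|Q|-2-i}(X_s),
\end{equation}
compatibly with inclusions as $s$ varies.

To see this, recall that $\log g_-(y)=\max_\beta\bigl(\sum_j\beta_j\ell_j(y)+\mathrm{Ent}(\beta)\bigr)$, with the maximum attained in the interior $\Delta_Q^\circ$. The same formula holds for $g_+$. The function
\[ \Gamma(y,\beta):=\log g_+(y)-\sum_j\beta_j\ell_j(y)-\mathrm{Ent}(\beta) \]
is convex in $y$ and convex in $\beta$. So both projections of the open set $\{\Gamma<s\}\subseteq\Rn\times\Delta_Q^\circ$ have convex fibers, and are homotopy equivalences onto their images. The first image is $\{F<s\}$. By the Minimax Theorem,
\[ \inf_y\Gamma(y,\beta)=\max\{\Phi(\alpha,\beta)\mid(\alpha,\beta)\in\Pi\}, \]
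where the maximum of the empty set is $-\infty$. So the second image is $\Delta_Q^\circ\setminus Y$, where $Y$ is the projection of $X_s\cap\{\beta\in\Delta_Q^\circ\}$.

Alexander duality in the open simplex gives $\widetilde H_i(\Delta_Q^\circ\setminus Y)\cong H_c^{|Q|-2-i}(Y)$. The projection onto $Y$ is proper, and its fibers are convex because $\Phi$ is concave in $\alpha$. So the Vietoris--Begle Theorem gives $H_c^*(Y)\cong\cH^*(X_s)$. This proves \eqref{eq:dual}.

Since $g$ is honest, the linear equations defining $\Pi$ are either inconsistent or cut out an affine space of dimension $k-2$. If $\Pi$ has at most one point then \eqref{eq:dual} leaves only $O(t)$ possibilities. Otherwise, we write the $\alpha_i$ and $\beta_j$ as affine functions of $z\in\R^{k-2}$.

Next we approximate $x\log x$ on $[0,1]$. For any integer $N\geq2$ we have $0\leq x\log(x+2^{-N})-x\log x\leq2^{-N}$, and
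\[ \log(x+2^{-N})=-\log\Bigl(1-\frac{x}{1+x}\Bigr)+\sum_{i=1}^N\log\Bigl(1-\frac{2^{-i}}{x+2^{1-i}}\Bigr). \]
Each fraction here lies in $[0,\frac12]$. Truncating each logarithm after $N$ terms of its Taylor series therefore approximates $x\log x$ within $(N+2)2^{-N}$. The approximant is a rational function of degree $O(N^2)$ with positive denominator on $[0,1]$. Taking $N=O(\log(t/\eps))$, we obtain a rational function $\widetilde\Phi$ with $|\widetilde\Phi-\Phi|<\eps/4$ on $\Pi$.

Let $\widetilde X_\pm:=\{\widetilde\Phi\geq\pm\eps/4\}\subseteq\Pi$. Then
\[ X_{\eps/2}\subseteq\widetilde X_+\subseteq X_0\subseteq\widetilde X_-\subseteq X_{-\eps/2}. \]
By \eqref{eq:dual} and the definition of margin, the restrictions $\cH^*(X_{-\eps/2})\to\cH^*(X_0)\to\cH^*(X_{\eps/2})$ are isomorphisms. So $\cH^*(\widetilde X_-)\to\cH^*(X_0)$ is onto and $\cH^*(X_0)\to\cH^*(\widetilde X_+)$ is injective. Hence $\cH^*(X_0)$ is isomorphic to the image of $\cH^*(\widetilde X_-)\to\cH^*(\widetilde X_+)$.

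The two compact pairs in this last map are described by $O(t)$ non-strict polynomial inequalities, of degree $O(tN^2)$, in $k-2$ variables. These depend on $kt$ parameters, namely the $\log|c_j|$ and the coefficients of the affine functions $\alpha_i,\beta_j$. Relax each inequality by $\delta$ times a generic positive constant. As $\delta\downarrow0$ the relaxed sets decrease to the original ones. By semi-algebraic triviality, the inclusions of the original sets into the relaxed ones are homotopy equivalences for all small $\delta$. For a generic small $\delta$ and a generic large box, the parameter is transverse.

The partitioned box thus determines $\cH^*(X_0)$, and with it the homology of $\{F<0\}$. By Lemma \ref{lemma:chambers}, there are at most $(t+\log\frac1\eps)^{O(k^2t)}$ possibilities. \qed

\begin{thebibliography}{BHLM19}
\bibitem[Agr90]{Agr} A.\ A.\ Agrachev, {\em Topology of quadratic maps and Hessians of smooth maps}, J.\ Soviet Math.\ 49 (1990).
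\bibitem[Alo86]{Alo} N.\ Alon, {\em The number of polytopes, configurations and real matroids}, Mathematika 33 (1986).
\bibitem[BHLM19]{BHLM} P.\ Bartlett, N.\ Harvey, C.\ Liaw, and A.\ Mehrabian, {\em Nearly-tight VC-dimension and pseudodimension bounds for piecewise linear neural networks}, J.\ Mach.\ Learn.\ Res.\ 20 (2019).
\bibitem[BMM98]{BMM} P.\ Bartlett, V.\ Maiorov, and R.\ Meir, {\em Almost linear VC-dimension bounds for piecewise polynomial networks}, Neural Comput.\ 10 (1998).
\bibitem[BV07]{BV} S.\ Basu and N.\ Vorobjov, {\em On the number of homotopy types of fibres of a definable map}, J.\ London Math.\ Soc.\ 76 (2007).
\bibitem[BR90]{BR} R.\ Benedetti and J.-J.\ Risler, {\em Real algebraic and semi-algebraic sets}, Hermann, 1990.
\bibitem[Bih26]{Bih} F.\ Bihan, {\em Polynomial systems with $\binom{n+k}{n}$ positive solutions}, arXiv:2612.02674.
\bibitem[BHT22]{BHT} F.\ Bihan, T.\ Humbert, and S.\ Tavenas, {\em New bounds for the number of connected components of fewnomial hypersurfaces}, arXiv:2208.04590.
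\bibitem[BS07]{BS} F.\ Bihan and F.\ Sottile, {\em New fewnomial upper bounds from Gale dual polynomial systems}, Moscow Math.\ J.\ 7 (2007).
\bibitem[BT09]{BT} A.\ Bj\"orner and M.\ Tancer, {\em Combinatorial Alexander duality: a short and elementary proof}, Discrete Comput.\ Geom.\ 42 (2009).
\bibitem[CMV69]{CMV} W.\ J.\ Cody, G.\ Meinardus, and R.\ S.\ Varga, {\em Chebyshev rational approximations to $e^{-x}$ in $[0,+\infty)$ and applications to heat-conduction problems}, J.\ Approx.\ Theory 2 (1969).
\bibitem[Cos98]{Cos} M.\ Coste, {\em Topological types of fewnomials}, Banach Center Publ.\ 44 (1998).
\bibitem[DRT24]{DRT} W.\ Deng, J.\ M.\ Rojas, and M.\ L.\ Telek, {\em Viro's patchworking and the signed reduced $A$-discriminant}, arXiv:2403.08497.
\bibitem[vdD98]{vdD} L.\ van den Dries, {\em Tame topology and o-minimal structures}, Cambridge Univ.\ Press, 1998.
\bibitem[GKZ94]{GKZ} I.\ M.\ Gelfand, M.\ M.\ Kapranov, and A.\ V.\ Zelevinsky, {\em Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.
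\bibitem[GP86]{GP} J.\ E.\ Goodman and R.\ Pollack, {\em Upper bounds for configurations and polytopes in $\R^d$}, Discrete Comput.\ Geom.\ 1 (1986).
\bibitem[GM88]{GM} M.\ Goresky and R.\ MacPherson, {\em Stratified Morse theory}, Springer, 1988.
\bibitem[Hei83]{Hei} J.\ Heintz, {\em Definability and fast quantifier elimination in algebraically closed fields}, Theoret.\ Comput.\ Sci.\ 24 (1983).
\bibitem[Kho91]{Kho} A.\ G.\ Khovanskii, {\em Fewnomials}, Amer.\ Math.\ Soc., 1991.
\bibitem[Kir69]{Kir} R.\ C.\ Kirby, {\em Stable homeomorphisms and the annulus conjecture}, Ann.\ of Math.\ 89 (1969).
\bibitem[OK00]{OK} S.\ Yu.\ Orevkov and V.\ M.\ Kharlamov, {\em Asymptotic growth of the number of classes of real plane algebraic curves as the degree grows}, Zap.\ Nauchn.\ Sem.\ POMI 266 (2000).
\bibitem[PR93]{PR} R.\ Pollack and M.-F.\ Roy, {\em On the number of cells defined by a set of polynomials}, C.\ R.\ Acad.\ Sci.\ Paris 316 (1993).
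\bibitem[Qui82]{Qui} F.\ Quinn, {\em Ends of maps III: dimensions 4 and 5}, J.\ Differential Geom.\ 17 (1982).
\bibitem[RR16]{RR} J.\ M.\ Rojas and K.\ Rusek, {\em $\cA$-discriminants for complex exponents, and counting real isotopy types}, arXiv:1612.03458.
\bibitem[Tel16]{Tel} M.\ Telgarsky, {\em Benefits of depth in neural networks}, Proc.\ COLT 2016.
\bibitem[WW26]{WW} M.\ Wang and J.\ Wang, {\em Positive roots of fewnomial systems: unified lower and upper bounds, and a sharp bivariate five-monomial bound}, arXiv:2612.11382.
\bibitem[War68]{War} H.\ E.\ Warren, {\em Lower bounds for approximation by nonlinear manifolds}, Trans.\ Amer.\ Math.\ Soc.\ 133 (1968).
\bibitem[Wil96]{Wil} A.\ J.\ Wilkie, {\em Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J.\ Amer.\ Math.\ Soc.\ 9 (1996).
\end{thebibliography}

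\end{document}
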